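\documentclass[pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Counterfactual Communication at the Loss Limit:\\ Messages of Any Length with One Photon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In counterfactual communication, a message arrives although the photon that registers it leaves no trace in the channel. Existing demonstrations convey one bit per detected photon and overcome loss by repetition. A photon lost in the channel, however, is itself a trace. We determine how often a whole message can be delivered with no photon lost, no error, and no weak trace up to order $k$ in the coupling. For a channel of round-trip transmissivity $\eta$, the optimal probability tends to $\eta^{k+1}$ as the message grows. One photon and passive linear optics approach this value for every message length, and no quantum strategy has a higher limit. For the usual criterion $k=1$, we also give a five-mode loop interferometer that is optimal up to $O((1-\eta)^3)$ for any number of bits. Its failure probability is linear in the loss, whereas every protocol based on a shutter fails with probability at least of order $\sqrt{1-\eta}$.
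\end{abstract}

\maketitle

Counterfactual protocols descend from interaction-free measurement, in which a photon reveals an absorber without being absorbed \cite{Dicke,EV}. The quantum Zeno effect makes such a measurement nearly deterministic \cite{Kwiat}. By nesting two Zeno chains, Salih, Li, Al-Amri and Zubairy (SLAZ) obtained a scheme in which Bob sends either bit value to Alice by opening or closing a shutter \cite{SLAZ}. Cao \emph{et al.}\ implemented it with single photons and transferred a 10-kbit image \cite{Cao}. Given a detection, the two bit values were identified correctly with probabilities 83.4\% and 91.2\%. The total loss was 52 dB, so each bit was resent until a detector clicked.

With the shutter open, the SLAZ photon leaves a weak trace in the channel \cite{V14}. Aharonov and Vaidman removed its first order by doubling the inner interferometers \cite{AV}. Vaidman gave an error-free version and noted that further repetitions remove higher orders \cite{V19}. The modified scheme has been demonstrated in bulk optics \cite{Pan} and, with Zeno chains, on a chip \cite{Xing}. These experiments also use a shutter and send many photons for each bit.

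Repetition cannot make a lossy transmission counterfactual as a whole, because the discarded attempts leave photons in the channel. What matters is the probability that the \emph{entire} message arrives without a trace. The closest earlier limit is due to Mitchison and Massar \cite{MM}. They showed that the probabilities of identifying two transmission amplitudes $z_1,z_2$ without error or absorption satisfy
\[
(1-p_1)(1-p_2)\ge\frac{(1-|z_1|^2)(1-|z_2|^2)}{|1-\bar z_1z_2|^2}.
\]
This bound concerns two messages and places no condition on the weak trace. Here we find the limit for long messages at every order of the trace, and construct interferometers that approach it. The work is theoretical, and all derivations are given in Methods.

We first fix the setting. Bob holds one of $d\ge2$ messages. A protocol consists of finitely many passes. In each pass Alice sends light into the channel, Bob acts on it with passive linear optics, and the surviving light returns. Bob may absorb, delay or phase-shift the light in a way that depends on the message and the pass, but he has no light source. A round trip multiplies the amplitude by $\tau=\sqrt\eta$, where $0<\eta<1$ is known. Alice's laboratory is ideal. She may use any number of photons, quantum memory and adaptive operations. At the end she either accepts the run and names a message, or declares failure. The protocol is \emph{error-free} if she never names a wrong message.

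The trace is recorded by a probe, a system in a pure initial state to which each photon making pass $t$ applies a unitary $V_t$ with $\|V_t-1\|\le\epsilon$. The probe senses the photon without moving it to another path or time bin. It may consist of independent local systems, or it may retain a memory of all passes. We call a protocol \emph{trace-free to order $k$} if the following hold for every message:
\begin{enumerate}
\item[(i)] In an accepted run, no photon is lost in the channel or left with Bob.
\item[(ii)] For every probe, the probability that the run is accepted and the probe is found orthogonal to its initial state is $O(\epsilon^{2k+2})$.
\end{enumerate}
A photon that simply crosses the channel can disturb a probe with probability of order $\epsilon^2$. Thus $k=1$ is the criterion of Refs.~\cite{AV,V19}, while $k=0$ forbids only absorption.

Let $P_k(d)$ be the supremum, over all error-free protocols that are trace-free to order $k$, of the success probability for the worst message. Our main result is that, for all $k\ge0$ and $d\ge2$,
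\begin{equation}
\eta^{k+1}\;\le\;P_k(d)\;\le\;\frac{d\,\eta^{k+1}}{d-1+\eta^{k+1}}.
\label{main}
\end{equation}
The lower bound is approached with one photon and passive linear optics. The two sides differ by a factor smaller than $d/(d-1)$, so
\begin{equation}
\lim_{d\to\infty}P_k(d)=\eta^{k+1}.
\label{limit}
\end{equation}
For long messages, each order of the trace therefore costs exactly one factor of $\eta$. Equation~(\ref{limit}) remains true if errors are tolerated and (ii) is imposed only on runs with the correct output.

In the scheme behind the lower bound, Bob sends message $j$ by delaying every pulse into the $j$th of $d$ return bins. For $k=0$ this is ordinary pulse-position modulation \cite{Pierce}. For $k\ge1$, a nested chain tuned to the loss can test one bin without a trace, with success probability close to $\eta^{k+1}$. Dividing the photon among $d$ such chains, however, would cost a factor of $d$. We avoid this cost by arranging the chains so that all of them use the \emph{same} light coming directly from the source, while the light that they send out again occupies almost orthogonal modes. Bob's choice of bin then activates one chain with almost the full amplitude of the photon.

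This scheme needs a very large number of passes. Our second result is a much smaller device for $k=1$, in which Bob needs only a mirror and a $0/\pi$ phase modulator. A fixed five-mode interferometer is traversed $n$ times, and four of its modes visit the channel in each round. With eight auxiliary passes, it acts as a trace-free \emph{phase mirror}. If Bob's reflection has sign $\sigma=\pm1$, it multiplies Alice's amplitude by $\sigma q_n$, where
\begin{equation}
q_n=\frac{q}{1+C/n},\qquad q=\sqrt\eta\,\big(\sqrt{1+\zeta^2}-\zeta\big),\qquad \zeta=\frac{1-\eta^2}{4\eta},
\label{q}
\end{equation}
and $C$ depends only on $\eta$. We combine such mirrors with the Hadamard encoding that Guha and Shapiro used to read many bits with one photon \cite{GS}. For $d$ a power of two, the resulting protocol is error-free and trace-free to first order. It uses $(d-1)(4n+8)$ passes and succeeds with probability
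\begin{equation}
\frac{d\,q_n^2}{d-1+q_n^2}.
\label{phase}
\end{equation}
With $L=\ln(1/\eta)$ we have $\zeta=\frac12\sinh L$, and hence $q^2=\eta^2\exp[-L^3/8+O(L^5)]$. As $n\to\infty$, Eq.~(\ref{phase}) therefore meets the upper bound in Eq.~(\ref{main}) up to $O((1-\eta)^3)$, uniformly in $d$.

No refinement of the shutter schemes can match this. Suppose that Bob only blocks or reflects, in any pattern over the passes, and let $\delta$ be one minus the worst-case success probability. Even with errors tolerated and only (i) imposed,
\begin{equation}
\delta\ge\sqrt{1-\eta}\,\big(1-2\sqrt\delta\big).
\label{shutter0}
\end{equation}
If the protocol is error-free and trace-free to order $k$, and one message is sent by blocking every pass, then
\begin{equation}
\delta\ge\sqrt{1-\eta^{k+1}}.
\label{shutter}
\end{equation}
At small loss, the phase mirror sends one bit with $\delta\simeq1-\eta$, a quadratic improvement. Table~\ref{tab} evaluates these formulas. At $\eta=0.99$, an eight-bit gray-scale pixel can be delivered by one photon with probability 98.0\%. When it is sent bit by bit with an error-free, trace-free block/pass protocol, some pixel value has success probability below 30\%.

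\begin{table}[t]
\caption{Success probabilities for error-free communication with no first-order trace. Achievable values are limits over many passes.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $\eta=0.99$ & $\eta=0.9$ & $\eta=0.5$\\ \hline
One bit, block/pass shutter: upper bound & 85.9\% & 56.4\% & 13.4\%\\
One bit, phase mirror: achievable & 99.0\% & 89.5\% & 38.7\%\\
One bit, any protocol: upper bound & 99.0\% & 89.5\% & 40.0\%\\
Any number of bits: achievable & 98.0\% & 81.0\% & 25.0\%
\end{tabular}
\end{ruledtabular}
\end{table}

Several questions remain. First, Eqs.~(\ref{main}) and (\ref{phase}) do not fix $P_k(d)$ exactly for finite $d$. Second, the success probability stays bounded away from zero for long messages, but the duration grows quickly. The phase protocol is linear in $d$, and thus exponential in the number of bits. The protocol for general $k$ is far longer and serves to establish the limit. Third, we assume a stable, calibrated channel and no loss inside Alice's interferometer, and an implementation would have to account for both. Finally, as in Refs.~\cite{AV,V19}, the trace vanishes only in accepted runs. This post-selection has been criticized \cite{AB}, and Eq.~(\ref{main}) shows how much of it a lossy channel makes unavoidable.

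\section*{Methods}

\subsection{Criterion for a vanishing trace}

Consider a single-photon protocol that sends one mode per pass, and let $y_t$ be the round-trip amplitude of pass $t$. The amplitude at any detector is a polynomial $F(y_1,\dots,y_N)$ of degree at most one in each variable. We call $F$ \emph{flat to order $k$} at the working point $y^0$ if its Taylor expansion there has no terms of degree $1,\dots,k$.

With a probe, $y_t$ is replaced by $y_t^0V_t$, and the factors of each monomial are ordered in time. When the result is expanded in the operators $y_t^0(V_t-1)$, the coefficients are the Taylor coefficients of $F$. Flatness at every accepting detector therefore means that the probe is multiplied by a scalar up to $O(\epsilon^{k+1})$, which gives (ii). Condition (i) holds because the only photon has been detected.

The remainder is bounded independently of the size of the interferometer. Let $G(\xi)$ be the accepted amplitude with $V_t$ replaced by $1+\xi(V_t-1)$. For $|\xi|\le(1-\tau)/(\tau\epsilon)$ every pass is a contraction, so $\|G(\xi)\|\le1$. Since $G(\xi)-G(0)$ has a zero of order $k+1$, the Schwarz lemma gives
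\[
\|G(1)-G(0)\|\le2\left(\frac{\tau\epsilon}{1-\tau}\right)^{k+1}.
\]

\subsection{Upper bounds on the success probability}

Write $\mu=\eta^{k+1}$ and $b(\lambda)=(\tau-\lambda)/(1-\tau\lambda)$. Let $f$ be a holomorphic map from the unit disc to the closed unit ball of a Hilbert space, with $f(\lambda)=f(\tau)+O((\lambda-\tau)^{k+1})$. We claim that
\begin{equation}
\big(1-\|f(0)\|^2\big)\big(1-\|f(\tau)\|^2\big)\ge(1-\mu)\,\big|1-\langle f(\tau),f(0)\rangle\big|^2.
\label{schwarz}
\end{equation}
To prove this, project onto the span of $f(0)$ and $f(\tau)$ and multiply by a constant slightly below one, which is removed at the end by continuity. We may thus assume that $f$ maps into a finite-dimensional open ball. That ball has a holomorphic automorphism $\Phi$ with $\Phi(f(\tau))=0$ and
\[
1-\|\Phi(x)\|^2=\frac{(1-\|f(\tau)\|^2)(1-\|x\|^2)}{|1-\langle f(\tau),x\rangle|^2}
\]
(Theorem 2.2.2 of Ref.~\cite{Rudin}). The map $(\Phi\circ f)/b^{k+1}$ is holomorphic. Because $|b|=1$ on the unit circle, the maximum principle bounds its norm by one. At $\lambda=0$ this reads $\|\Phi(f(0))\|^2\le\mu$, which is Eq.~(\ref{schwarz}).

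Now take any protocol that is trace-free to order $k$. Purify Alice's operations and defer her measurements. Replace the factor $\tau$ acquired by each photon entering the channel by a complex number $\lambda$. For message $j$, let $f_j(\lambda)$ be the component of the final state in which Alice accepts and no photon has been lost or left with Bob. The attenuation acts on this component as $\lambda^{\hat n}$, where $\hat n$ counts the photons sent in the pass. Hence $f_j$ is holomorphic with $\|f_j\|\le1$ on the disc. At $\lambda=0$ only the vacuum reaches Bob, so $\psi=f_j(0)$ does not depend on $j$.

Choose as the probe one qubit in the state $|+\rangle$, with $V_t=\mathrm{diag}(1,e^{i\epsilon})$ for all $t$. The run is accepted with the qubit in $|-\rangle$ with probability at least $\|f_j(\tau e^{i\epsilon})-f_j(\tau)\|^2/4$. By (ii), $f_j-f_j(\tau)$ has a zero of order at least $k+1$ at $\tau$. Thus Eq.~(\ref{schwarz}) applies to every $f_j$.

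For an error-free protocol, the vectors $f_j(\tau)$ are mutually orthogonal, and by (i) their squared norms are the success probabilities $p_j$. By Bessel's inequality, some $j$ satisfies $|\langle f_j(\tau),\psi\rangle|\le\|\psi\|\sqrt{p_j/d}$. For this $j$,
\begin{align*}
(1-\|\psi\|^2)(1-p_j)&\ge(1-\mu)\big(1-\|\psi\|\sqrt{p_j/d}\big)^2\\
&\ge(1-\mu)(1-\|\psi\|^2)(1-p_j/d).
\end{align*}
The middle expression is positive, so $\|\psi\|<1$. Dividing by $1-\|\psi\|^2$ gives $p_j\le d\mu/(d-1+\mu)$, the upper bound in Eq.~(\ref{main}).

If errors are tolerated, let $\phi_j$ be the unit vector along the component of $f_j(\tau)$ in which Alice names $j$. Apply Eq.~(\ref{schwarz}) to the scalar function $\langle\phi_j,f_j(\lambda)\rangle$, which requires (ii) only for the correct output. With $c_j=|\langle\phi_j,\psi\rangle|$ we obtain $(1-c_j^2)(1-p_j)\ge(1-\mu)(1-c_j\sqrt{p_j})^2$, or equivalently
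\[
(\sqrt{p_j}-c_j)^2\le\mu\,(1-c_j\sqrt{p_j})^2 .
\]
Some $j$ has $c_j\le d^{-1/2}$, and for it $p_j\le(\sqrt\mu+d^{-1/2})^2$. The limit in Eq.~(\ref{limit}) is therefore unchanged.

For Eq.~(\ref{shutter}), note that the message that blocks every pass produces the accepted state $\psi$. This state is orthogonal to $f_j(\tau)$ for any other message $j$, so Eq.~(\ref{schwarz}) gives $\delta^2\ge1-\mu$.

For Eq.~(\ref{shutter0}), take two messages with arbitrary blocking patterns. Assign the amplitude $\lambda$ to each mode blocked only for the first message, and $b(\lambda)$ to each mode blocked only for the second. Leave the other modes unchanged. The accepted no-loss component $f(\lambda)$ describes the first message at $\lambda=0$ and the second at $\lambda=\tau$. Both states have squared norm at least $1-\delta$, and weight at most $\delta$ on wrong outputs. Their overlap is therefore at most $2\sqrt\delta$ in modulus. Equation~(\ref{schwarz}) with $k=0$ now gives Eq.~(\ref{shutter0}), which is a variant of the bound of Ref.~\cite{MM}.

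\subsection{Realization of interferometers with a specified response}

We need two standard synthesis facts, and include their proofs.

The first is lattice-filter synthesis \cite{JK}: \emph{a polynomial $\varphi(z)$ of degree $m$ with $|\varphi|\le1$ on the unit circle is an output amplitude of a two-mode chain with $m$ passes, each of amplitude $z$.} By the Fej\'er--Riesz theorem, $\varphi$ is the first entry of a vector polynomial $g(z)=\sum_{i=0}^m g_iz^i\in\mathbb C^2$ of unit norm on the circle. For $m\ge1$, the coefficient of $z^m$ in $\|g\|^2$ gives $\langle g_0,g_m\rangle=0$. If $\Pi$ projects onto $g_m$, then $(1-\Pi+\Pi/z)g$ is a polynomial of lower degree with unit norm on the circle. By induction, $g$ is a product of factors $1-\Pi+z\Pi$ applied to a unit vector. Each factor sends one mode through the channel.

The second is a causal form of the lurking-isometry argument \cite{AM}. Regard the source amplitude $x$ and the returning amplitudes $r_1,\dots,r_N$ as free inputs, where each $r_t$ may be a vector. Let the outgoing amplitudes $o_t$ and the vector $f$ of detector amplitudes be linear functions of these inputs. \emph{Suppose that $o_t$ depends only on $x,r_1,\dots,r_{t-1}$, and that}
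\begin{equation}
\|o\|^2+\|f\|^2\le|x|^2+\|r\|^2.
\label{passive}
\end{equation}
\emph{Then passive linear optics realizes this response.} Indeed, the form
\[
E_t=|x|^2+\sum_{i<t}\|r_i\|^2-\sum_{i\le t}|o_i|^2
\]
is nonnegative, as one sees by setting $r_t,\dots,r_N$ to zero in Eq.~(\ref{passive}). Write $E_t=\|m_t\|^2$, with $m_t$ a vector linear in $x,r_1,\dots,r_{t-1}$. The maps $x\mapsto(m_1,o_1)$ and $(m_t,r_t)\mapsto(m_{t+1},o_{t+1})$ preserve norms, and $(m_N,r_N)\mapsto f$ does not increase them. All these maps are thus well defined, and they extend to unitaries on finitely many modes. Such unitaries can be built from beam splitters and phase shifters \cite{Reck}.

\subsection{Nested chain for a single return bin}

Fix $0<\kappa<1$ and an integer $m\ge1$. For $0<a<1$ define
\[
\varphi_a(z)=\frac{a-z}{1-az}\cdot\frac{1-(az)^m}{1+a^m}.
\]
This is a polynomial bounded by one on the unit circle, with $\varphi_a(a)=0$ and $\varphi_a(0)=a/(1+a^m)$.

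Following the repetition idea of Refs.~\cite{AV,V19}, form a \emph{block} from $k+1$ consecutive chains, each realizing $\varphi_{\kappa\tau}$. If all $y_t=\kappa\tau+O(\epsilon)$, the amplitude of a block is $O(\epsilon^{k+1})$. If all $y_t=0$, it equals $a=\varphi_{\kappa\tau}(0)^{k+1}$. Take an outer chain realizing $\varphi_a$ for this $a$, and replace each of its passes by a separate block. The resulting amplitude $F$ satisfies
\begin{equation}
F(0)=\varphi_a(a)=0,\qquad F(y)=A_m+O(\epsilon^{k+1})\quad\text{for } y_t=\kappa\tau+O(\epsilon),
\label{chain}
\end{equation}
where $A_m=\varphi_a(0)\to(\kappa\tau)^{k+1}$ as $m\to\infty$.

Since $F(0)=0$, no light goes directly from the source to the detector. The response $M:(x,r)\mapsto(o,f)$ of the nested chain therefore has the form
\[
o=ux+Dr,\qquad f=hr,
\]
where $D$ is strictly lower triangular, $h$ is a row vector, and $M$ is a contraction. Append dummy passes that carry the components of $(1-M^\dagger M)^{1/2}(x,r)$, and discard their returns. This preserves causality and leaves $F$ unchanged. The original columns of $M$ become orthonormal, and the new columns are zero. For the enlarged chain we therefore have
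\begin{equation}
\|u\|=1,\qquad u^\dagger D=0.
\label{orth}
\end{equation}
Let $T$ be its number of passes.

\subsection{Separation of direct and recycled light}

Equation~(\ref{orth}) makes the direct light $u$ orthogonal to the recycled light $Dr$ after summation over all passes. We need approximate orthogonality within each time slot. We obtain it by running copies of the chain on $K$ different time scales.

Label the time slots by strings $s=(s_1,\dots,s_K)\in\{1,\dots,T\}^K$, in lexicographic order. Each slot contains $K+1$ modes $(s,\ell)$, with $\ell=0,\dots,K$. For every $\ell\ge1$ and every string $\rho$ of length $\ell-1$, run one copy of the chain. Its pass $t$ is divided equally among the $T^{K-\ell}$ modes $(s,\ell)$ for which $s$ begins with $(\rho,t)$. The returning light is recombined by the inverse splitter, so this pass sees the average amplitude of those modes. The passes of every copy remain in their original order.

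Feed each copy at level $\ell$ with source amplitude $\nu T^{(K-\ell)/2}$, and combine the outputs of the copies with the same coefficients. Feed each mode $(s,0)$ with amplitude $\nu K^{1/4}$ and discard its return. The source is normalized when $\nu^2T^{K-1}(K+T\sqrt K)=1$. The copies then have total weight
\[
\theta=\frac{K}{K+T\sqrt K}.
\]
By Eq.~(\ref{chain}), the combined amplitude $\tilde F$ is flat to order $k$ at $(\kappa\tau,\dots,\kappa\tau)$, where its value is $\theta A_m$.

Denote the combined response by $\tilde u,\tilde D,\tilde h$. It is a contraction and satisfies Eq.~(\ref{orth}). The light sent in a slot depends only on the source and on returns from earlier slots. The restriction of $\tilde u$ to slot $s$ is
\[
\nu\,(K^{1/4},u_{s_1},\dots,u_{s_K}).
\]
Let $e_s\in\mathbb C^{K+1}$ be the unit vector in this direction, and let $Q=\bigoplus_s e_se_s^\dagger$. We claim that
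\begin{equation}
\|Qg\|^2\le K^{-1/2}\|g\|^2\qquad\text{for every } g=\tilde Dr.
\label{small}
\end{equation}

Such a vector has $g(s,0)=0$. For $\ell\ge1$, its entry $g(s,\ell)$ depends only on $s_1,\dots,s_\ell$. Applying Eq.~(\ref{orth}) to each copy gives $\sum_{s_\ell}\bar u_{s_\ell}g(s,\ell)=0$. The functions $X_\ell(s)=\bar u_{s_\ell}g(s,\ell)$ are therefore mutually orthogonal: for $\ell<\ell'$, the function $X_\ell$ does not depend on $s_{\ell'}$, while $X_{\ell'}$ sums to zero over it. Using $|u_t|\le1$, we obtain
\[
\|Qg\|^2=\sum_s\frac{|\sum_\ell X_\ell(s)|^2}{\sqrt K+\sum_\ell|u_{s_\ell}|^2}
\le\frac1{\sqrt K}\sum_{s,\ell}|X_\ell(s)|^2\le\frac{\|g\|^2}{\sqrt K},
\]
which proves Eq.~(\ref{small}).

\subsection{Sharing one photon among $d$ messages}

Replace the mode space $\mathbb C^{K+1}$ of each slot by $(\mathbb C^{K+1})^{\otimes d}$. The tensor factors only label modes, and there is still one photon. Each product basis vector is sent in its own pass, so there are $T^K(K+1)^d$ passes in all. Every pass has $d$ return bins. For $j=1,\dots,d$, define an isometry $J_j$ that acts in slot $s$ as
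\[
J_j\xi=e_s^{\otimes(j-1)}\otimes\xi\otimes e_s^{\otimes(d-j)}.
\]
Then $J_i^\dagger J_j=Q$ for $i\ne j$, and the unit vector $u^\circ=J_j\tilde u$ does not depend on $j$.

Let $r^{(j)}$ collect the amplitudes returning in bin $j$ over all passes. We prescribe Alice's outgoing amplitudes and the amplitudes at her $d$ detectors by
\begin{equation}
o=\kappa\Big(u^\circ x+\sum_jJ_jg_j\Big),\qquad g_j=\tilde DJ_j^\dagger r^{(j)},\qquad f_j=\kappa\,\tilde hJ_j^\dagger r^{(j)}.
\label{response}
\end{equation}
This response is causal because each $J_j$ acts within slots. To check that it is passive, note that $\langle u^\circ,J_jg_j\rangle=\langle\tilde u,g_j\rangle=0$. Moreover, by Eq.~(\ref{small}),
\[
\Big\|\sum_jJ_jg_j\Big\|^2=\sum_j\|g_j\|^2+\sum_{i\ne j}\langle Qg_i,Qg_j\rangle
\le\Big(1+\frac{d-1}{\sqrt K}\Big)\sum_j\|g_j\|^2.
\]
Take $K$ so large that $\kappa^2[1+(d-1)/\sqrt K]\le1$. Then
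\[
\|o\|^2+\|f\|^2\le|x|^2+\sum_j\Big(\|\tilde DJ_j^\dagger r^{(j)}\|^2+|\tilde hJ_j^\dagger r^{(j)}|^2\Big)\le|x|^2+\sum_j\|r^{(j)}\|^2.
\]
This is Eq.~(\ref{passive}), so a passive interferometer realizes Eq.~(\ref{response}).

Suppose now that Bob sends message $j$. Then $r^{(j)}=Yo$ with $Y=\mathrm{diag}(y_t)$, and all other bins are empty. Hence $f_i=0$ identically for $i\ne j$, and the protocol is error-free. Equation~(\ref{response}) becomes
\[
o=\kappa J_j\tilde o,\qquad \tilde o=\tilde ux+\tilde D\tilde Y\tilde o,\qquad f_j=\kappa\,\tilde h\tilde Y\tilde o,\qquad \tilde Y=\kappa J_j^\dagger YJ_j .
\]
Because $Y$ is diagonal in the product basis, $\tilde Y$ is diagonal. Each of its entries $\tilde y$ is $\kappa$ times a weighted average of the $y_t$. These are the equations of the interferometer of the preceding subsection, so $f_j=\kappa\tilde F(\tilde y)\,x$.

It follows that $f_j$ is flat to order $k$ at $y_t=\tau$, and that the success probability is $\kappa^2\theta^2A_m^2$ for every message. Letting first $K\to\infty$, then $m\to\infty$, and finally $\kappa\to1$, this probability tends to $\eta^{k+1}$. This proves the lower bound in Eq.~(\ref{main}).

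\subsection{Trace-free phase mirror}

The number $q$ in Eq.~(\ref{q}) is the positive root of $2(\eta-q^2)/(1-\eta^2)=q/\tau$. Define positive numbers $\alpha,\beta$ by $\alpha^2=(1+q^2)/(1+\eta)$ and $\beta^2=q/\tau$. The equation for $q$ is then equivalent to
\begin{equation}
(1-\eta)(\alpha^2+\beta^2)=1-q^2.
\label{balance}
\end{equation}
On the four loop modes, set
\[
v_+=(\alpha,0,\beta,0),\quad v_-=(\alpha,0,0,\beta),\quad w_+=(0,\alpha,0,\beta),\quad w_-=(0,\alpha,\beta,0).
\]
These will be the forward and backward waves in the channel. For either sign $\sigma$, the vectors $v_\sigma$ and $w_\sigma$ occupy disjoint modes.

There is a real orthogonal $5\times5$ matrix $U$ such that, for both signs,
\begin{equation}
U(1\oplus\sigma\tau v_\sigma)=\sigma q\oplus v_\sigma,\qquad U(\sigma q\oplus w_\sigma)=1\oplus\sigma\tau w_\sigma.
\label{U}
\end{equation}
It suffices to check that the four inputs and the four outputs have the same inner products. The norms agree by Eq.~(\ref{balance}). For opposite signs within either relation, agreement means $1-\eta\alpha^2=\alpha^2-q^2$, which is the definition of $\alpha$. Between the two relations, equal signs give $\sigma q$ on both sides, and opposite signs give $\pm(q-\tau\beta^2)=0$.

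We run this loop in a steady state. The device of spreading the input over $n$ rounds, so that the stationary vector has negligible weight, is borrowed from Belovs and Yolcu \cite{BY}. Divide the input into $n$ time bins of amplitude $n^{-1/2}$, and suppose for now that the loop starts in $o_0=n^{-1/2}v_\sigma$. In round $t$, the four loop modes make one pass each, described by a diagonal matrix $Y_t$. Alice then applies $U$:
\[
c_t\oplus o_t=U\big(n^{-1/2}\oplus Y_to_{t-1}\big).
\]
At the end she forms the amplitude $A=n^{-1/2}\big(\sum_tc_t+\sigma\tau w_\sigma^{\mathsf T}o_n\big)$.

The second relation in Eq.~(\ref{U}) and the orthogonality of $U$ give
\[
c_t+\sigma\tau w_\sigma^{\mathsf T}o_t=\sigma q\,n^{-1/2}+w_\sigma^{\mathsf T}Y_to_{t-1}.
\]
Summing over $t$ and using $w_\sigma^{\mathsf T}o_0=0$, we find
\[
A=\sigma q+n^{-1/2}\sum_{t=1}^nw_\sigma^{\mathsf T}(Y_t-\sigma\tau)\,o_{t-1}.
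\]
If $Y_t=\sigma\tau+O(\epsilon)$, the first relation in Eq.~(\ref{U}) gives $o_t=n^{-1/2}v_\sigma+O(\epsilon)$. Since $Y_t$ is diagonal and $v_\sigma,w_\sigma$ occupy disjoint modes, the first-order terms vanish. Hence $A=\sigma q+O(\epsilon^2)$.

The initial vector and the final combination depend on $\sigma$, which Alice does not know. We supply this dependence with four extra passes at each end. For four such passes, put $\chi_i=(1+y_i/\tau)/2$ and
\[
S=1-2(1-\chi_1\chi_2)(1-\chi_3\chi_4).
\]
For $\sigma=+1$, both brackets are $O(\epsilon)$. For $\sigma=-1$, both are $1+O(\epsilon^2)$. Thus $S=\sigma+O(\epsilon^2)$ in either case. Each variable occurs only once in $S$. Products can be realized by concatenation and sums by beam splitters, so $S$ is realizable up to a constant attenuation.

The vectors $v_\sigma$ and $\sigma\tau w_\sigma$ can be written as affine functions of $\sigma$. Replacing $\sigma$ by a separate copy of $S$ in each changes $A$ only by $O(\epsilon^2)$. The resulting preparation and readout maps are realizable after division by some constant $\sqrt C$ that depends only on $\eta$. Alice divides her input between the time bins and the preparation in the amplitude ratio $1:\sqrt{C/n}$. She combines $n^{-1/2}\sum_tc_t$ with the readout in the same ratio. Each of these two steps costs a factor $(1+C/n)^{-1/2}$. The device thus uses $4n+8$ passes and has amplitude $\sigma q_n+O(\epsilon^2)$, as stated in Eq.~(\ref{q}).

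Finally, let $H$ be the $d\times d$ Sylvester--Hadamard matrix, with column $0$ equal to all ones. Alice divides the photon among $d$ paths with amplitudes
\[
\frac{(q_n,1,\dots,1)}{\sqrt{d-1+q_n^2}}.
\]
Path $0$ stays in her laboratory. Each path $i\ge1$ traverses its own phase mirror, during whose passes Bob applies the sign $H_{ji}$ for message $j$. The amplitude in path $i$ becomes $q_nH_{ji}/\sqrt{d-1+q_n^2}+O(\epsilon^2)$. Alice applies $H/\sqrt d$ and detects the photon. All detector amplitudes are flat to first order. Without a probe, only detector $j$ can click, and it does so with the probability in Eq.~(\ref{phase}).

\end{document}
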